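\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The uniqueness threshold for the anisotropic Navier--Stokes
equations in a bounded cylindrical domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In large-scale models of the ocean and the atmosphere, turbulent
friction is much stronger along horizontal planes than across them
(see \cite{CDGG06}). If the vertical friction is dropped, the viscous
term reduces to $-\nu_h\Delta_h u$, where
$\Delta_h=\partial_1^2+\partial_2^2$. The energy then controls no
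vertical derivative of the horizontal velocity, and such regularity
has to come from the initial data. This paper determines how much of
it is needed for uniqueness.

Let $H^{0,s}$ denote the space of functions with $s$ vertical
derivatives in $L^2$. In $\R^3$, Chemin, Desjardins, Gallagher and
Grenier \cite{CDGG00} constructed solutions for data in $H^{0,s}$,
$s>1/2$, and Iftimie \cite{If} proved that they are unique. Paicu
\cite{Pa} obtained existence in the critical Besov space
$\mathcal B^{0,1/2}$, and uniqueness for solutions with $H^{0,1/2}$
regularity. Chemin and Zhang \cite{CZ} enlarged the class of data in
the horizontal variables. Burq, Liu and Zhang \cite{BLZ} proved
continuous dependence in $\mathcal B^{0,1/2}$.

Less is known below the exponent $1/2$. Feng, Wang and Wu \cite{FWW}
proved norm inflation in $H^s(\R^3)$ for $0<s\le1/2$, which concerns
smooth solutions and does not bear on uniqueness. To our knowledge, no
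example of non-uniqueness in the energy class was known; see \cite{DW}
for the two-dimensional analogue of this question. With full
viscosity, non-unique Leray solutions have been constructed with a
force \cite{ABC} and, recently, without one \cite{HQSZ,CIJP}. There
the force or the datum has to be singular, since a Leray solution in
$L^2_tL^\infty_x$ is unique.

\medskip
We work in $Q=\Omega\times(0,1)$, where $\Omega\subset\R^2$ is a
smooth bounded domain. Writing $x=(x_h,z)$ and $u=(v,w)$, with $v$ the
horizontal part, we consider
\[
(NS_h)\quad
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu_h\Delta_hu=-\nabla p,\qquad \dv u=0,\\
u=0\ \text{ on }\partial\Omega\times(0,1),\qquad
w=0\ \text{ on }\Omega\times\{0,1\},\\
u|_{t=0}=u_0 .
\end{cases}
\]
Paicu and Raugel \cite{PR} solved this problem for star-shaped $\Omega$
and $u_0\in H^{0,1}$. Their solution is unique, exists locally in time
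for all data, and is global if
\begin{equation}\label{PRcond}
\|u_0\|_{L^2}^{1/2}\|\partial_zu_0\|_{L^2}^{1/2}
\exp\big(C\|u_0\|_{L^2}^2/\nu_h^2\big)\le c\,\nu_h .
\end{equation}

As in \cite{PR}, we extend $v$ evenly and $w$ oddly to
$\tilde Q=\Omega\times\T$, where $\T=\R/2\mathbb Z$. Let
$\hat f(x_h,\xi)$, $\xi\in\pi\mathbb Z$, be the vertical Fourier
coefficients of $f$, and $\av\xi=(1+\xi^2)^{1/2}$. We set
\[
|f|_s(x_h)=\|f(x_h,\cdot)\|_{H^s(\T)},\qquad
\|f\|_s=\big\||f|_s\big\|_{L^2(\Omega)},\qquad \|f\|=\|f\|_0,
\]
\[
\N_s(f;T)=\sup_{0<t<T}\|f(t)\|_s
+\Big(\int_0^T\|\nabla_hf\|_s^2\,dt\Big)^{1/2}.
\]
For $s\ge0$, $\widetilde H^{0,s}$ is the space of divergence-free
fields with the above parity that are tangent to
$\partial\Omega\times\T$ and have $\|u\|_s<\infty$. For $s=1$ this is
the space used in \cite{PR}. The class $X^s_T$ consists of the fields
$u\in L^\infty(0,T;\widetilde H^{0,s})$ with $\N_s(u;T)<\infty$ that
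vanish on $\partial\Omega\times\T$. A \emph{solution} is an element of
the energy class $X^0_T$ that satisfies $(NS_h)$ against smooth
divergence-free test fields compactly supported in
$[0,T)\times\Omega\times\T$.

We first extend the theorems of \cite{PR} to the critical regularity,
for every $\Omega$. Solutions exist for data in $\mathcal B^{0,1/2}$,
and hence for data in $\widetilde H^{0,s}$ with $s>1/2$ (Theorems
\ref{global} and \ref{local}). They are unique in $X^{1/2}_T$
(Proposition \ref{unique}). This part adapts the whole-space theory of
\cite{CDGG00,If,Pa} to the cylinder.

Our main result, Theorem \ref{main}, is that \emph{uniqueness fails for
every $s<1/2$}. Let $\Omega$ be the annulus $1<r<2$, and let
$\psi_1(r)e_\theta$ be its first azimuthal Stokes eigenfunction. For
every small $\alpha>0$, the bounded datum
\[
u_0=\alpha\,\operatorname{sign}\big(\sin|\log z|^{500}\big)\,
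\psi_1(r)\,e_\theta
\]
generates a continuum of global solutions. Each of them belongs to
$X^s_\infty$ for all $s<1/2$ and to $L^2(\R_+;L^\infty)$, and satisfies
the energy equality. There is no forcing term.

The mechanism is the following. The datum is a stack of counter-rotating
layers accumulating at the bottom. The centrifugal force does not see
the sense of rotation, so it is a gradient, and the layers can decay
without interacting. Suppose however that the layers below some height
$h$ have been slightly mixed. They lose centrifugal force and the fluid
moves inward, which creates a vertical velocity above them. This
velocity tilts the next layers, and the horizontal viscosity mixes them
in turn. We show that the disturbance passes from height $2^{-k}$ to
height $2^{-k+1}$ in a time $O(k^{-4})$. These times are summable, so a
disturbance can start from height zero.

Section 2 collects the energy estimates and proves uniqueness. Sections
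3 and 4 deal with existence, for small and for general data. In Section
5 we regularize the layered datum and prove bounds that are uniform in
the regularization. Section 6 contains the proof of non-uniqueness.

\section{Preliminaries and auxiliary results}

Replacing $u$ by $\nu_h^{-1}u(t/\nu_h,x)$, we assume from now on that
$\nu_h=1$. If $f$ vanishes on the lateral boundary, then
$|f|_s\in H^1_0(\Omega)$ and $|\nabla_h|f|_s|\le|\nabla_hf|_s$. The
Poincar\'e and Gagliardo--Nirenberg inequalities thus apply to $|f|_s$.
In particular
\begin{equation}\label{lady}
\big\||f|_s\big\|_{L^4(\Omega)}^2\le C\|f\|_s\|\nabla_hf\|_s,\qquad
\big\||f|_s\big\|_{L^4((0,T)\times\Omega)}\le C\N_s(f;T).
\end{equation}
Since $w$ is odd and $\partial_zw=-\dv_hv$, we also have
$|w|_{s+1}\le C|\nabla_hv|_s$.

If $u$ is a solution, \eqref{lady} shows that each Fourier coefficient
of $u\otimes u$ lies in $L^2((0,T)\times\Omega)$. Each pair of modes
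$\pm\xi$ of $u$ is therefore continuous in time with values in $L^2$,
and satisfies the usual energy identity \cite[Ch.~III]{Te}. The same
holds for the difference of two solutions. The weighted energy
identities below are obtained by summing these identities.

\begin{lemma}\label{tri}
Let $s_1,s_2,s_3\in[-2,2]$ and $0<\eta\le1$. If $s_i+s_j\ge0$ for
$i\ne j$ and $s_1+s_2+s_3\ge\frac12+\eta$, then
\[
\sum_{\xi_1+\xi_2+\xi_3=0}
|\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3)|
\le C\eta^{-1/2}|f_1|_{s_1}|f_2|_{s_2}|f_3|_{s_3}.
\]
\end{lemma}

\begin{proof}
Consider the terms in which $|\xi_1|$ is the smallest. Then
$\av{\xi_2}\simeq\av{\xi_3}$, so that
$\prod\av{\xi_i}^{-s_i}\le C\av{\xi_1}^{-1/2-\eta}$. Apply the
Cauchy--Schwarz inequality in $\xi_2$ and then in $\xi_1$.
\end{proof}

\begin{lemma}\label{equality}
A solution in $X^{1/4}_T$ satisfies
$\|u(t)\|^2+2\int_0^t\|\nabla_hu\|^2=\|u_0\|^2$ for all $t<T$.
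\end{lemma}

\begin{proof}
Sum the modal identities with the weight
$\vartheta(\xi)=\vartheta_0(\ell\xi)$, where $\vartheta_0\in C_c^\infty$
is even and $\vartheta_0(0)=1$. After symmetrization, the term coming
from $w\partial_zu$ is a sum over $\xi_0+\xi_1+\xi_2=0$ of
\[
\tfrac i2\big(\xi_1\vartheta(\xi_2)+\xi_2\vartheta(\xi_1)\big)\,
\hat w(\xi_0)\,\hat u(\xi_1)\cdot\hat u(\xi_2).
\]
The symbol is bounded by $C|\xi_0|$ and tends to $-i\xi_0/2$ as
$\ell\to0$. By Lemma \ref{tri}, this sum and the one coming from
$v\cdot\nabla_hu$ are dominated by $C|\nabla_hu|_{1/4}|u|_{1/4}^2$,
which is integrable by \eqref{lady}. The nonlinear term therefore tends
to $-\frac12\int(\partial_zw+\dv_hv)|u|^2=0$.
\end{proof}

For $j\ge0$, let $K_j(y)=2^j(1+4^jy^2)^{-2}$. Let $D_j$ be the
nonnegative vertical Fourier multiplier defined by
\[
|D_jf|_0^2=\int_\T\int_\R K_j(z^+-z)\,|f(z^+)-f(z)|^2\,dz^+dz .
\]
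Its symbol is comparable to $\min(1,2^{-j}|\xi|)$. Hence
$\|f\|_s^2\simeq\|f\|^2+\sum_j4^{js}\|D_jf\|^2$ for $0<s<1$, and $2^jD_j$
tends to a multiple of $|\partial_z|$ as $j\to\infty$. The quantity
\[
[f]=\sum_{j\ge0}2^{j/2}\|D_jf\|
\]
is the seminorm of $\mathcal B^{0,1/2}$. If $\bar u$ denotes the
vertical mean of $u$, Bernstein's inequality gives
\begin{equation}\label{U}
U:=\sup_z|u-\bar u|\le C\sum_j2^{j/2}|D_ju|_0 .
\end{equation}

\begin{lemma}\label{tame}
Let $u\in X^1_T$, and let $f$ vanish on the lateral boundary, with
$\N_1(f;T)<\infty$. Then
\begin{align}
|(D_j(u\cdot\nabla u),D_ju)|&\le
C\|\nabla_hu\|\,\|D_ju\|\,\|\nabla_hD_ju\|\notag\\
&\quad+C\|U\|_{L^4(\Omega)}\|D_ju\|^{1/2}\|\nabla_hD_ju\|^{3/2},
\label{tame1}\\
|(D_j(w\partial_zf),D_jf)|&\le C\big\|\sup_z|v|\big\|_{L^4(\Omega)}
\|D_jf\|^{1/2}\|\nabla_hD_jf\|^{3/2}.\label{tame2}
\end{align}
Inequality \eqref{tame2} also holds with the identity in place of
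$D_j$. If $u$ is a solution, then for $0\le s\le1$,
\begin{equation}\label{tame3}
\N_0(D_ju;T)\le\mathcal E\|D_ju_0\|,\qquad
\N_s(u;T)\le C_s\mathcal E\|u_0\|_s,
\end{equation}
where
$\mathcal E=C\exp\big(C\|u_0\|^2+C\|U\|_{L^4((0,T)\times\Omega)}^4\big)$.
\end{lemma}

\begin{proof}
Write $K=K_j$, $y=z^+-z$, $f^+=f(x_h,z^+)$ and $\delta f=f^+-f$. Let
$v^a$ be the average of $v$ between $z$ and $z^+$, so that
$\delta w=-y\dv_hv^a$. We have
$\delta(w\partial_zf)=(w\partial_z+w^+\partial_{z^+})\delta f$.
Integrating by parts in $z$ and $z^+$ gives
\[
(D_j(w\partial_zf),D_jf)=\frac12\int K|\delta f|^2
\dv_h\Big(v+v^++\frac{yK'(y)}{K(y)}\,v^a\Big),
\]
where $|yK'|\le4K$. An integration by parts in $x_h$ and \eqref{lady}
yield \eqref{tame2}. The variant without $D_j$ follows in the same way
from $(w\partial_zf,f)=\frac12\int|f|^2\dv_hv$. Moreover,
\[
(D_j(v\cdot\nabla_hu),D_ju)=\int K\Big(-\frac12|\delta u|^2\dv_hv
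+(\delta v\cdot\nabla_hu^+)\cdot\delta u\Big).
\]
Every term on the left of \eqref{tame1} is thus quadratic in $\delta u$
and linear in the horizontal gradient of a value, or an average, of $u$
on the vertical line. Split the last factor according to
$u=\bar u+(u-\bar u)$. The part containing $\bar u$ is estimated
directly by \eqref{lady}. In the other part we first integrate by parts
in $x_h$. This proves \eqref{tame1}. For a solution, it follows that
\[
\frac d{dt}\|D_ju\|^2+\|\nabla_hD_ju\|^2
\le C\big(\|\nabla_hu\|^2+\|U\|^4_{L^4(\Omega)}\big)\|D_ju\|^2 .
\]
Gronwall's lemma and Lemma \ref{equality} give the first bound in
\eqref{tame3}. The second follows by summing over $j$ if $s<1$, and by
letting $j\to\infty$ if $s=1$.
\end{proof}

Following Iftimie \cite{If}, we compare two solutions in $H^{0,-1/2}$.
We allow a loss of $\eta$ derivatives, so that the estimate remains
available below the threshold.

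\begin{lemma}\label{diff}
Let $\frac14\le s\le\frac12$, $0<\eta\le\frac14$,
$\eta\ge\frac12-s$, and $\beta=\eta-\frac12$. Let
$u,\tilde u\in X^s_T$ be solutions. Set $f=u-\tilde u$,
$A=|u|_s+|\tilde u|_s$ and $B=|\nabla_hu|_s+|\nabla_h\tilde u|_s$. Then
\begin{equation}\label{diffeq}
\frac12\frac d{dt}\|f\|_{-1/2}^2+\|\nabla_hf\|_{-1/2}^2\le
C\eta^{-1/2}\int_\Omega\big(A|\nabla_hf|_\beta+B|f|_\beta\big)|f|_\beta .
\end{equation}
\end{lemma}

\begin{proof}
We pair
$v\cdot\nabla_hf+f_h\cdot\nabla_h\tilde u+f_3\partial_z\tilde u+w\partial_zf$
with $\av{\partial_z}^{-1}f$, whose $H^{\beta+1}(\T)$ norm is
$|f|_\beta$. For the first two terms, apply Lemma \ref{tri} with
exponents $(s,\beta,\beta+1)$. For the third, use the exponents
$(\beta+1,s-1,\beta+1)$ and $|f_3|_{\beta+1}\le C|\nabla_hf|_\beta$. The
Fourier series of the last term converges absolutely, by Lemma
\ref{tri} with exponents $(s+1,s-1,s+1)$. Its symmetrized symbol
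satisfies
\[
\Big|\frac{\xi_1}{\av{\xi_2}}+\frac{\xi_2}{\av{\xi_1}}\Big|
=\frac{|\xi_1\av{\xi_1}+\xi_2\av{\xi_2}|}{\av{\xi_1}\av{\xi_2}}
\le2|\xi_0|\Big(\frac1{\av{\xi_1}}+\frac1{\av{\xi_2}}\Big)
\]
when $\xi_0+\xi_1+\xi_2=0$. This term is therefore bounded by
$C\eta^{-1/2}|\partial_zw|_s|f|_\beta^2$.
\end{proof}

The next statement, and the double logarithm in its proof, are due to
Paicu \cite{Pa} in the whole space.

\begin{proposition}\label{unique}
Two solutions in $X^{1/2}_T$ with the same datum coincide.
\end{proposition}

\begin{proof}
Use Lemma \ref{diff} with $s=\frac12$. Set $X=\|f\|_{-1/2}$,
$Y=\|\nabla_hf\|_{-1/2}$ and $b=\|B\|_{L^2(\Omega)}\in L^2(0,T)$. For
$q\ge4$, the Gagliardo--Nirenberg inequality gives
$\|A\|_{L^q}\le C\sqrt q\,b^{1-2/q}$. The right side of \eqref{diffeq}
is thus bounded by the sum over $\theta\in\{0,2/q\}$ of
\[
C(q/\eta)^{1/2}b^{1-\theta}\|f\|_\beta^{1-\theta}
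\|\nabla_hf\|_\beta^{1+\theta}.
\]
By interpolation, $\|f\|_\beta\le CX^{1-2\eta}$ and
$\|\nabla_hf\|_\beta\le CY^{1-2\eta}b^{2\eta}$. Put
$\gamma=(1+\theta)(1-2\eta)\le1+2/q$. If $X\le1$, each term is at most
\[
C(q/\eta)^{1/2}Y^\gamma b^{2-\gamma}X^{2-\gamma-4\eta}
\le\tfrac12Y^2+C(q/\eta)^{1+4/q}b^2X^{2-16\eta}.
\]
When $X>0$ is small, choose $\eta=1/\log(1/X)$ and $q=\log(1/\eta)$.
This gives
$(X^2)'\le Cb^2X^2\log(1/X)\log\log(1/X)$, and Osgood's lemma shows
that $X=0$.
\end{proof}

\section{Global existence for small initial data}

\begin{theorem}\label{global}
There are constants $c,C>0$ with the following property. If
$u_0\in\widetilde H^{0,0}$ and $[u_0]\exp(C\|u_0\|^2)\le c$, then
$(NS_h)$ has a unique solution in $X^{1/2}_\infty$. If moreover
$u_0\in\widetilde H^{0,s}$ with $s\le1$, then $u\in X^s_\infty$.
\end{theorem}

\begin{proof}
Smooth divergence-free fields with compact support in $\Omega\times\T$
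are dense among the divergence-free $L^2$ fields tangent to the
boundary \cite[Ch.~I]{Te}. This class is stable under symmetrization
and under projection on a pair of frequencies $\pm\xi$. We can
therefore choose a Galerkin basis of $\widetilde H^{0,0}$ made of such
fields, each with a single value of $|\xi|$. The Galerkin projections
commute with $D_j$, so the approximations satisfy \eqref{tame3}. By
\eqref{U} and \eqref{lady}, the function
$y(T)=\|U\|_{L^4((0,T)\times\Omega)}$ obeys
\[
y(T)\le C[u_0]\exp\big(C\|u_0\|^2+Cy(T)^4\big).
\]
If $c$ is small, a continuity argument gives $y\le1$ for all $T$. By
\eqref{tame3}, the approximations are bounded in $X^{1/2}_\infty$, and
in $X^s_\infty$ if $u_0\in\widetilde H^{0,s}$. They are then bounded in
$L^2(0,T;H^{1/2}(\tilde Q))$, and the equation controls their time
derivatives against each basis element. A subsequence converges
strongly in $L^2((0,T)\times\tilde Q)$ for every $T$, and its limit is
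a solution. Uniqueness follows from Proposition \ref{unique}.
\end{proof}

\begin{remark}
We have $[u_0]\le C\|u_0\|^{1/2}\|\partial_zu_0\|^{1/2}$, and
$[u_0]\le C_s\|u_0\|_s$ for $s>1/2$. Up to the values of the constants,
Theorem \ref{global} thus contains both global results of \cite{PR},
including the condition \eqref{PRcond}.
\end{remark}

\section{The case of general initial data}

\begin{theorem}\label{local}
Let $u_0\in\widetilde H^{0,0}$ with $[u_0]<\infty$. For some $T>0$,
$(NS_h)$ has a unique solution in $X^{1/2}_T$. It belongs to $X^s_T$ if
$u_0\in\widetilde H^{0,s}$ with $s\le1$. When
$u_0\in\widetilde H^{0,1}$, it can be continued in $X^1$ as long as
$\|U\|_{L^4((0,t)\times\Omega)}$ stays bounded.
\end{theorem}

\begin{proof}
We use the same approximations. As long as $y(T)\le1$, the estimates
\eqref{U}, \eqref{lady} and \eqref{tame3} give, for every $J$,
\[
y(T)\le C2^{J/2}\|u_0\|^{1/2}\Big(\int_0^T\|\nabla_hu\|^2\Big)^{1/4}
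+Ce^{C\|u_0\|^2}\sum_{j>J}2^{j/2}\|D_ju_0\|.
\]
Fix $J$ so that the last term is less than $1/4$. Given $\eta>0$, let
$\varphi$ be a finite combination of basis elements with
$\|u_0-\varphi\|\le\eta$. For every approximation of large enough
order,
\[
2\int_0^T\|\nabla_hu\|^2=\|u(0)\|^2-\|u(T)\|^2
\le2(u(0)-u(T),u(0))\le4\eta\|u_0\|+C(\varphi,u_0)T .
\]
Choosing first $\eta$ and then $T$ small, we get $y(T)\le1/2$. We
conclude as in Theorem \ref{global}. Finally, if $\|U\|_{L^4}$ stays
bounded up to a finite time $T^*$, then $u\in X^1_{T^*}$ by
\eqref{tame3}. Each mode has a limit at $T^*$, so
$u(T^*)\in\widetilde H^{0,1}$ and the construction can be restarted.
\end{proof}

\section{A layered rotating flow and its regularizations}

From now on $\Omega=\{1<r<2\}$. For functions of $r$ we write
\[
(f,g)_r=\int_1^2fg\,r\,dr,\qquad \dv_rf=r^{-1}\partial_r(rf),\qquad
L=\partial_r\dv_r=\Delta_h-r^{-2}.
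\]
Let $\phi_j$, $j\ge0$, be the orthonormal radial Neumann eigenfunctions
of $-\Delta_h$, with eigenvalues $\mu_j^2$. The functions
$\psi_j=-\phi_j'/\mu_j$, $j\ge1$, form an orthonormal basis of
Dirichlet eigenfunctions of $-L$, and $\dv_r\psi_j=\mu_j\phi_j$. We use
the following facts from regular Sturm--Liouville theory: $\mu_j\simeq j$,
the $\phi_j$ and $\psi_j$ are uniformly bounded,
$|\phi_j(1)|,|\phi_j(2)|\ge c$, and $(-1)^j\phi_j(1)\phi_j(2)>0$. We
choose the sign so that $\psi_1>0$ in $(1,2)$. Its zeros at the
endpoints are simple.

For $0<z\le1$ and $0<\ell\le1$, set
\[
\Theta(z)=|\log z|^{500},\qquad\sigma=\operatorname{sign}\sin\Theta,
\qquad\sigma_\ell=\sigma\min(1,d/\ell),
\]
where $d(z)$ is the distance from $z$ to the zeros of $\sin\Theta$.
Extend $\sigma$ and $\sigma_\ell$ evenly to $\T$. The function
$\sigma_\ell$ is Lipschitz with constant $1/\ell$. For $y<1/2$ there
are at most $C|\log y|^{500}$ zeros in $(y,1]$. Therefore
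\[
\|\sigma_\ell(\cdot+y)-\sigma_\ell\|_{L^2}^2\le Cy|\log y|^{500},
\qquad\|\sigma_\ell-\sigma\|_{L^2}\le C\ell^{1/4}.
\]
In particular, $\sigma$ and the $\sigma_\ell$ are bounded in $H^s(\T)$
for every $s<1/2$.

Let $a(t,r)=\alpha e^{-\mu_1^2t}\psi_1(r)$ with $0<\alpha\le1$. Since
$\sigma^2=1$ almost everywhere,
\[
u^*=\sigma(z)\,a(t,r)\,e_\theta,\qquad p^*=\int_1^r\frac{a^2}{r'}\,dr'
\]
is a solution of $(NS_h)$, and $\N_s(u^*;\infty)\le C_s\alpha$ for
$s<1/2$.

Let $u=u^\eps$ be the maximal solution of class $X^1$ with datum
$\sigma_\eps a(0)e_\theta$, where $0<\eps\le1/4$. By uniqueness it is
axisymmetric. We write it as $u=Se_\theta+b$, with $b=\rho e_r+we_3$,
and we write its pressure as $p^*+p$, where $p$ has mean zero. Then
$b(0)=0$, $\partial_zw=-\dv_r\rho$, and
\begin{align}
\partial_tS+b\cdot\nabla S-LS&=-\rho S/r,\label{eqS}\\
\partial_t\rho+b\cdot\nabla\rho-L\rho&=g-\partial_rp,
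\qquad g=(S^2-a^2)/r,\label{eqrho}\\
\partial_tw+b\cdot\nabla w-\Delta_hw&=-\partial_zp.\label{eqw}
\end{align}
The $X^1$ regularity justifies the energy estimates, the chain rule and
Kato's inequality for these equations. We need bounds that do not
depend on $\eps$. They rest on the fact that the pressure is smoother
in $z$ than the velocity.

\begin{lemma}\label{pressure}
Let $b=\rho e_r+we_3\in X^0_T$ be axisymmetric, with $b(0)=0$ and
\[
\partial_t\rho-L\rho+\partial_rp=F+\partial_zG,\qquad
\partial_tw-\Delta_hw+\partial_zp=H,
\]
where $G=0$ at $r=1,2$ and $p$ has mean zero. For $\gamma\ge1/8$,
\begin{multline*}
\|p\|_{L^2(0,T;H^{0,\gamma})}\le
C\|(F,H)\|_{L^2(0,T;H^{0,\gamma-7/8})}\\
+C\big\||\partial_rG|_{\gamma-1/8}\big\|_{L^2(0,T;L^1(\Omega))}
+C\N_{\gamma-1/8}(b;T),
\end{multline*}
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
We argue one vertical mode at a time. For $\xi=0$ we have $\hat\rho=0$
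and $\partial_r\hat p=\hat F$, and there is nothing more to prove. Let
$\lambda=|\xi|\ge\pi$. Extend the forcing by zero outside $(0,T)$, and
extend the solution accordingly. Its dissipation after time $T$ is
bounded by its energy at time $T$. The mode solves the ordinary Stokes
system with the extra term $\xi^2\hat b$ and an $L^2$ forcing, so it
belongs to $L^2_tH^2\cap H^1_tL^2$.

Take the Fourier transform in time, with dual variable $\omega$, and
drop the hats. Expand $\rho,F,G$ in the $\psi_j$ and $w,p,H$ in the
$\phi_j$. Let $\tau=(\tau_1,\tau_2)$ be the values of $r\partial_rw$ at
$r=1,2$, and set $B_j=\tau_2\phi_j(2)-\tau_1\phi_j(1)$ and
$R_j=F_j+i\xi G_j$. The equations become
\[
(i\omega+\mu_j^2)\rho_j-\mu_jp_j=R_j,\quad
(i\omega+\mu_j^2)w_j+i\xi p_j=H_j+B_j,\quad
\mu_j\rho_j+i\xi w_j=0 ,
\]
with $w_0=0$. Hence
\begin{equation}\label{pj}
-(\mu_j^2+\lambda^2)p_j=\mu_jR_j+i\xi(H_j+B_j).
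\end{equation}
Substitute \eqref{pj} in the second equation and add
$\lambda^{3/2}w_j$ to both sides. With
$\zeta_j=\lambda^{3/2}+i\omega+\mu_j^2$, we find for $j\ge1$
\[
w_j=c_j\Big(B_j+H_j+\frac{i\xi R_j}{\mu_j}\Big)
+\frac{\lambda^{3/2}w_j}{\zeta_j},\qquad
c_j=\frac{\mu_j^2}{\zeta_j(\mu_j^2+\lambda^2)} .
\]
Since $w$ vanishes at $r=1,2$, we have $\sum w_j\bar B_j=0$. The $c_j$
all lie in one quadrant, and $|B_j|\le C|\tau|$. Consequently
\begin{equation}\label{tau}
\sum|c_j||B_j|^2\le C|\tau|\sum\Big(|c_j||H_j|
+\frac{\lambda|c_j||R_j|}{\mu_j}+\frac{\lambda^{3/2}|w_j|}{|\zeta_j|}\Big).
\end{equation}
Let $k=(\lambda^{3/2}+|\omega|)^{1/2}$, $k_+=\max(k,\lambda)$ and
$k_-=\min(k,\lambda)\ge\lambda^{3/4}$. The boundary values of the
$\phi_j$ give $|B_j|^2+|B_{j+1}|^2\ge c|\tau|^2$. Keeping the terms with
$\mu_j\ge k_+$, we see that the left side of \eqref{tau} is at least
$c|\tau|^2/k_+$. On the other hand,
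\[
\sum|c_j|^2\le Ck_+^{-3},\qquad\sum|\zeta_j|^{-2}\le Ck^{-3},\qquad
\sum|c_j|^2\mu_j^{-2\theta}\le Ck_+^{-4}k_-^{1-2\theta}
\]
for $\theta=1$ and $\theta=4/3$. Set
$\|G\|_*^2=\sum\mu_j^{2/3}|G_j|^2$, and recall that
$\lambda\|w\|=\|\dv_r\rho\|$. The Cauchy--Schwarz inequality in
\eqref{tau} gives
\[
|\tau|\le C\lambda^{-3/8}(\|F\|+\|H\|)
+C\lambda^{3/8}(\|G\|_*+\|\dv_r\rho\|).
\]
By \eqref{pj},
\begin{align*}
\|p\|&\le C\lambda^{-1}(\|F\|+\|H\|)+C\lambda^{-1/3}\|G\|_*
+C\lambda^{-1/2}|\tau|\\
&\le C\lambda^{-7/8}(\|F\|+\|H\|)
+C\lambda^{-1/8}(\|G\|_*+\|\dv_r\rho\|).
\end{align*}
Square, integrate in $\omega$, and return to the time variable. An
integration by parts gives $|G_j|\le C\mu_j^{-1}\|\partial_rG\|_{L^1}$,
so that $\|G\|_*\le C\|\partial_rG\|_{L^1}$. Summing in $\xi$ and using
Minkowski's inequality completes the proof.
\end{proof}

We now split the horizontal velocity into a part that is regular in $z$
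and a part that obeys a maximum principle. A splitting in the same
spirit was used by Li and Titi \cite{LT} for the primitive equations.

\begin{proposition}\label{uniform}
There is $\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$, the solution
$u^\eps$ is global. Uniformly in $\eps$,
\begin{equation}\label{unif1}
|S|\le C\alpha,\qquad\|u\|_{L^2(\R_+;L^\infty)}\le C\alpha,\qquad
\N_s(u;\infty)\le C_s\alpha\quad(s<1/2).
\end{equation}
Moreover, there is $c>0$ such that, for every $n$ and every $t\le1$,
\begin{equation}\label{flat}
\big\|\sup_z|p|\big\|_{L^2((0,t)\times\Omega)}\le C\eps^c+C_nt^n .
\end{equation}
\end{proposition}

\begin{proof}
The function $\Gamma=rS$ solves
$\partial_t\Gamma+b\cdot\nabla\Gamma=\partial_r^2\Gamma-r^{-1}\partial_r\Gamma$.
The maximum principle gives $|S|\le C\alpha$. Let $W=\sup_z|u|$, and
suppose that $\|W\|_{L^4((0,T)\times\Omega)}\le c_0$, where $c_0\le1$ is
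a small constant. By \eqref{tame3}, $\N_s(u;T)\le C_s\alpha$ for
$s<1/2$. We shall show that $\|W\|_{L^4}\le C\alpha$. Put $s_0=0.49$.

We apply Lemma \ref{pressure} to \eqref{eqrho} and \eqref{eqw}, with
\[
F=g-\dv_r(\rho^2),\qquad G=-w\rho,\qquad
H=w\dv_r\rho-\rho\,\partial_rw .
\]
For $f\in H^1_0(1,2)$ we have
$\|f\|_\infty^2\le C\|f\|_{L^2}\|f'\|_{L^2}$. Combined with
$\dv_r\hat\rho=-i\xi\hat w$, this gives
\[
\|\hat\rho\|_\infty^2\le C|\xi|\,\|\hat b\|_{L^2}^2,\qquad
\|\dv_r\hat\rho\|_\infty^2=\xi^2\|\hat w\|_\infty^2
\le C|\xi|\,\|\nabla_h\hat b\|_{L^2}^2 .
\]
It follows that $\sup_r|\rho|_{s-1/2}\le C\|b\|_s$,
$\sup_r|\dv_r\rho|_{s-1/2}\le C\|\nabla_hb\|_s$, and
$\|w\|_\infty\le C\|\nabla_hb\|_{s_0}$. By Lemma \ref{tri},
\[
|f_1f_2|_{-1/4}\le C|f_1|_{s_0-1/2}|f_2|_{s_0},\qquad
|f_1f_2|_{0.475}\le C|f_1|_{s_0}|f_2|_{s_0}.
\]
Also $|g|\le C|S-\sigma a|$, and $b$ is the meridian part of $u-u^*$.
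Lemma \ref{pressure} with $\gamma=3/5$ therefore yields
\begin{equation}\label{p35}
\|p\|_{L^2(0,T;H^{0,3/5})}\le C\N_{s_0}(u-u^*;T)\le C\alpha .
\end{equation}
Since $u\in X^1_T$, the same argument shows that
$p\in L^2(0,T;H^{0,1})$, with a bound depending on $\eps$.

Let $\Pi$ be the horizontal field that vanishes at $t=0$ and on the
lateral boundary, and solves
\[
\partial_t\Pi+w\partial_z\Pi-\Delta_h\Pi=-\nabla_h(p+p^*).
\]
Galerkin's method and \eqref{tame2} provide an axisymmetric solution
with $\N_1(\Pi;T)<\infty$ and $\N_{3/5}(\Pi;T)\le C\alpha$. The
remainder $v^\sharp=v-\Pi$ solves an equation without pressure:
\[
\partial_tv^\sharp+u\cdot\nabla v^\sharp-\Delta_hv^\sharp
=-v\cdot\nabla_h\Pi .
\]
Let $M(t,x_h)$ be the solution of the Dirichlet problem
\[
\partial_tM-\Delta_hM=W\big(|\nabla_hM|+\sup_z|\nabla_h\Pi|\big),
\qquad M(0)=a(0).
\]
The heat equation maps forcings in $L^{4/3}((0,T)\times\Omega)$ into the
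energy space. If $c_0$ is small, the contraction principle thus gives a
radial solution with $\N_0(M;T)\le C\alpha$. For each horizontal unit
vector $\mathbf n$, the function $f=\mathbf n\cdot v^\sharp-M$ satisfies
$\partial_tf+u\cdot\nabla f-\Delta_hf\le0$ and $f(0)\le0$. Testing with
$f_+$ gives $f\le0$. Hence
\[
\sup_z|v|\le M+C|\Pi|_{3/5}.
\]
The right side is radial. It is bounded by $C\alpha$ in
$L^4((0,T)\times\Omega)$ and in $L^2(0,T;L^\infty)$. Next,
$\sup_z|w|\le C|w|_{s_0}^{3/4}|\nabla_hv|_{s_0}^{1/4}$, and the
one-dimensional inequality above bounds $|w|_{s_0}$ by $C\alpha$ in
$L^6((0,T)\times\Omega)$. By H\"older's inequality, $\sup_z|w|$ is
bounded by $C\alpha$ in $L^4$. Thus $\|W\|_{L^4}\le C\alpha\le c_0/2$ if
$\alpha_0$ is small. A continuity argument and Theorem \ref{local} give
global existence and \eqref{unif1}.

To prove \eqref{flat}, apply Lemma \ref{diff} to $f=u-u^*$, with
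$\frac14\le s<\frac12$ and $\beta=-s$. All the functions in
\eqref{diffeq} are radial. Its right side is therefore at most
\[
C_s\Big(\|B\|_{L^2}^{1/2}\|f\|_{-s}\|\nabla_hf\|_{-s}
+\|B\|_{L^2}\|f\|_{-s}^{3/2}\|\nabla_hf\|_{-s}^{1/2}\Big).
\]
We integrate in time and interpolate $\N_{-s}$ between $\N_{-1/2}$ and
$\N_0$. For $X=\N_{-1/2}(f;t)$, this gives
\[
X^2\le C\|f(0)\|^2+C_st^{1/4}\N_{-s}(f;t)^2
\le C\eps^{1/2}+C_st^{1/4}X^{4s}.
\]
Hence $X\le C\eps^{1/4}+C_st^{1/(8-16s)}$, and the last exponent is
arbitrarily large when $s$ is close to $1/2$. Interpolating with the
bound on $\N_{0.495}(f;t)$, we get
$\N_{s_0}(f;t)\le C\eps^c+C_nt^n$. Now \eqref{flat} follows from
\eqref{p35}.
\end{proof}

\section{Non-uniqueness below the critical regularity}

Fix $\alpha\in(0,\alpha_0]$. In this section, constants may depend on
$\alpha$, but not on $\eps$ or on the integer $k$. We measure the
mixing of the layers by the negative part of $Y=|S|-a$. By
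\eqref{eqS}, \eqref{unif1} and Kato's inequality,
\begin{equation}\label{eqY}
\partial_tY+b\cdot\nabla Y-LY\le C|\rho|,\qquad|Y|\le C,\qquad
Y(0)=-(1-|\sigma_\eps|)\,a(0).
\end{equation}
Since $g=Y(|S|+a)/r$, we have for $t\le1$
\begin{equation}\label{gY}
|g|\le C|Y|,\qquad g\le CY_+-c\,\psi_1Y_- .
\end{equation}
Set $h_j=2^{-j}$, $\delta_j=(j+1)^{-800}$, and
\[
m(t,h)=\int_0^h(1-|\sigma_\eps|)\,dz
+\int_0^t\!\int_0^h\!\int_1^2Y_-\,r\,dr\,dz\,dt' .
\]
The following proposition says that mixing cannot stay confined to one
scale.

\begin{proposition}\label{cascade}
There is $k_0$ with the following property. If $k\ge k_0$,
$\eps\le4h_k$ and $m(k^{-3},h_k)\ge\delta_kh_k$, then
$m((k-1)^{-3},h_j)\ge\delta_jh_j$ for some $0\le j<k$.
\end{proposition}

\begin{proof}
Write $h=h_k$, $\delta=\delta_k$, $t_0=k^{-3}$, $T=(k-1)^{-3}$ and
$\tau=k^{-4}$, so that $3\tau\le T-t_0\le C\tau$. We assume that
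\begin{equation}\label{contra}
m(T,h_j)<\delta_jh_j\qquad\text{for all }j<k,
\end{equation}
and derive a contradiction for large $k$. With $\chi(z)=h/(h+z)^2$ and
$I=(2h,4h)$, let
\[
\av f_\chi=\int_0^1\!\int_1^2f\chi\,r\,dr\,dz,\qquad
\av f_I=\frac1h\int_I\int_1^2f\,r\,dr\,dz,
\]
and let $\|\cdot\|_\chi$, $\|\cdot\|_I$ be the corresponding $L^2$
norms. By \eqref{contra} and \eqref{flat},
\begin{equation}\label{start}
\int_0^T\av{Y_-}_\chi\le C\sum_{j<k}2^{j-k}\delta_j\le C\delta,
\qquad\int_0^T\|p\|_\chi^2\le C\delta^8 .
\end{equation}
Put $\tilde w=w/(h+z)$. Since $w=-\int_0^z\dv_r\rho$, Hardy's inequality
and an integration by parts give
\begin{equation}\label{hardy}
\|\tilde w\|_\chi\le C\|\partial_r\rho\|_\chi,\qquad
|\av{b\cdot\nabla f}_\chi|\le2\av{|\tilde w||f|}_\chi .
\end{equation}

\medskip\noindent\emph{Step 1: upper bounds.}
Test \eqref{eqrho} with $\rho\chi$ and \eqref{eqY} with $Y_+\chi$. By
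\eqref{gY} and \eqref{hardy}, the function
$E=\|\rho\|_\chi^2+\|Y_+\|_\chi^2$ satisfies $E(0)=0$ and
\[
E'+c\|\partial_r\rho\|_\chi^2\le C(1+\|v\|_\infty^2)E
+C\|Y_-\|_\chi E^{1/2}+C\|p\|_\chi^2 .
\]
As $Y$ is bounded, \eqref{start} gives
$\int_0^T\|Y_-\|_\chi\le C(T\delta)^{1/2}$. By \eqref{unif1} and
Gronwall's lemma,
\begin{equation}\label{L2}
\sup_{t\le T}E+\int_0^T\|\partial_r\rho\|_\chi^2\le CT\delta,\qquad
\int_0^T\|\partial_r\rho\|_\chi E^{1/2}\le CT^{3/2}\delta .
\end{equation}
Next test \eqref{eqrho} with $\chi\rho(\rho^2+\delta^4)^{-1/2}$. The
pressure contributes at most
$C\delta^{-2}\int_0^T\|p\|_\chi\|\partial_r\rho\|_\chi\le C\delta^2$.
Also integrate the inequality for $Y_+$ against $\chi$. In both cases
the transport term is controlled by \eqref{hardy} and \eqref{L2}, and
we obtain
\[
\sup_{t\le T}\av{|\rho|}_\chi\le C\delta+C\int_0^T\av{|Y|}_\chi,\qquad
\sup_{t\le T}\av{Y_+}_\chi\le CT\sup_{t\le T}\av{|\rho|}_\chi
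+CT^{3/2}\delta .
\]
Since $T$ is small, these inequalities and \eqref{start} imply
\begin{equation}\label{L1}
\sup_{t\le T}\av{|\rho|}_\chi+\int_0^T\av{|Y|}_\chi\le C\delta,\qquad
\sup_{t\le T}\av{Y_+}_\chi\le CT\delta .
\end{equation}

We also need a bound on $w$ of order $\delta$, rather than
$\delta^{1/2}$. The function $\Psi=\int_0^z\rho\,dz'$ satisfies
$w=-\dv_r\Psi$, $\Psi(0)=0$ and
\begin{equation}\label{Psi}
\partial_t\Psi-L\Psi=R_0-\partial_r\int_0^zp\,dz',\qquad
R_0=\int_0^z\big(g-\dv_r(\rho^2)\big)dz'-w\rho .
\end{equation}
For $z\in I$ we have $\|w(z)\|_{L^2_r}\le Ch\|\partial_r\rho\|_\chi$.
Therefore
\[
\Big(\frac1h\int_I\|R_0\|_{L^1_r}^2dz\Big)^{1/2}
\le Ch\big(\av{|Y|}_\chi+\|\rho\|_\chi\|\partial_r\rho\|_\chi\big),
\]
and the time integral of the right side is at most $Ch\delta$. Expanding
in the $\psi_j$ shows that
$\|\dv_re^{tL}f\|_{L^2}\le Ct^{-3/4}\|f\|_{L^1}$. We use Duhamel's
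formula for the contribution of $R_0$, and the energy estimate for that
of $p$. The result is
\begin{equation}\label{wbound}
\int_0^T\|w\|_I\,dt\le Ch\delta .
\end{equation}

\medskip\noindent\emph{Step 2: mixing creates a vertical velocity.}
Let $\zeta_0(z)\in[0,1]$ equal $1$ on $(0,h)$ and $0$ on $(2h,1)$, with
$|\zeta_0'|\le C/h$. Set
\[
Z(t)=-\frac1h\int_0^1\!\int_1^2Y\psi_1^2\zeta_0\,r\,dr\,dz .
\]
We have
$L(\psi_1^2)+2\mu_1^2\psi_1^2=2(\psi_1')^2+\psi_1^2/r^2\ge c$ on
$[1,2]$. Testing \eqref{eqY} with $\psi_1^2\zeta_0$ thus gives
\[
Z'+2\mu_1^2Z\ge\frac ch\int_0^h\!\int_1^2Y_-\,r\,dr\,dz
-C\big\langle Y_++|\rho|+(|\rho|+|\tilde w|)|Y|\big\rangle_\chi .
\]
By \eqref{L2} and \eqref{L1}, the time integral of the last term is at
most $CT^{1/2}\delta$. Moreover
$Z(0)\ge ch^{-1}\int_0^h(1-|\sigma_\eps|)dz$. Hence
$Z(t)\ge c\,m(t_0,h)/h-CT^{1/2}\delta$ for $t_0\le t\le T$. For large
$k$, the hypothesis $m(t_0,h)\ge\delta h$ then gives
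\begin{equation}\label{spread}
\int_0^{2h}\!\int_1^2Y_-\psi_1^2\,r\,dr\,dz\ge ch\delta
\qquad(t_0\le t\le T).
\end{equation}
Now pair \eqref{Psi} with $\psi_1$, and note that
$(w,\phi_1)_r=-\mu_1(\Psi,\psi_1)_r$. Using \eqref{gY} and
\eqref{spread}, we find
\begin{equation}\label{signal}
(w(t,\cdot,z),\phi_1)_r\ge c\tau h\delta-R(z)
\qquad(t_0+\tau\le t\le T,\ z\in I),
\end{equation}
where
\[
R(z)=C\int_0^T\Big(h\av{Y_+}_\chi+h\|\rho\|_\chi^2+h\|p\|_\chi
+\|w\rho\|_{L^1_r}\Big)dt .
\]
By \eqref{start}, \eqref{L2} and \eqref{L1},
\begin{equation}\label{R}
\frac1h\int_IR\,dz\le CT^{3/2}h\delta .
\end{equation}

\medskip\noindent\emph{Step 3: the layers in $I$ are almost intact.}
Put $N=k^{499}$. On $I$ we have $\Theta'<0$ and $|\Theta'|\simeq N/h$.
Let $\zeta\in C_c^\infty(I)$ take values in $[0,1]$ and equal $1$ on the
middle half of $I$, with $|\zeta'|\le C/h$. If $\Phi$ vanishes at
$r=1,2$ and is supported in $z\in I$, then \eqref{eqS} gives
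\begin{equation}\label{weak}
\frac d{dt}\av{S\Phi}_I=\big\langle S\big(\partial_t\Phi+L\Phi
+\rho\,\partial_r\Phi-\rho\Phi/r+w\,\partial_z\Phi\big)\big\rangle_I .
\end{equation}
Take $\Phi=e^{\mu_1^2t}\psi_1\sigma_\ell\zeta$ with $\ell\le h$, so that
$\partial_t\Phi+L\Phi=0$. By \eqref{L1} and \eqref{wbound},
$\av{S\Phi}_I$ varies by at most $C\delta h/\ell$ on $[0,T]$. We also
have $\av{1-|\sigma_\ell|}_I\le CN\ell/h$, and
$\av{1-|\sigma_\eps|}_I\le C\delta$ by \eqref{contra}. It follows that
\[
\av{S\sigma a\zeta}_I\ge\av{a^2\zeta}_I-C(\delta h/\ell+N\ell/h).
\]
On the other hand,
$\av{(S^2-a^2)\zeta}_I\le C\av{Y_+}_\chi\le C\delta$. Choosing
$\ell=h(\delta/N)^{1/2}$, we get
\begin{equation}\label{close}
\sup_{t\le T}\av{(S-\sigma a)^2\zeta}_I\le C(N\delta)^{1/2}.
\end{equation}

Let $S^\perp=S-(S,\psi_1)_r\psi_1$. Since $\mu_2>\mu_1$, we have
$-(LS,S)_r\ge\mu_1^2(S,S)_r+c(S^\perp,S^\perp)_r$. Testing \eqref{eqS}
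with $S\zeta$ gives
\[
\Big(\frac12\frac d{dt}+\mu_1^2\Big)\av{(S^2-a^2)\zeta}_I
+c\av{|S^\perp|^2\zeta}_I\le C\av{|\rho|}_\chi+\frac Ch\|w\|_I .
\]
Let $\kappa\in C_c^\infty(t_0+\tau,T)$ take values in $[0,1]$ and equal
$1$ on an interval of length $\tau$, with $|\kappa'|\le C/\tau$.
Multiply the last inequality by $\kappa$ and integrate. By \eqref{L1}
and \eqref{wbound},
\begin{equation}\label{perp}
\int_0^T\kappa\,\av{|S^\perp|^2\zeta}_I\,dt\le C\delta/\tau .
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
The function $\phi_1$ has mean zero. Cutting it off at distance
$k^{-18}$ from the endpoints and correcting the mean, we obtain
$\varphi\in C_c^\infty(1,2)$ with
\[
(\varphi,1)_r=0,\qquad\|\varphi-\phi_1\|_{L^2}\le Ck^{-9},\qquad
\|\varphi/\psi_1\|_{C^2}\le Ck^{54}.
\]
We integrate \eqref{weak} in time, with
\[
\Phi=\kappa(t)^2\,\zeta(z)^2\cos\Theta(z)\,\varphi(r)/\psi_1(r).
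\]
Both $\partial_t\Phi$ and $L\Phi$ are orthogonal to $\psi_1$, so $S$ can
be replaced by $S^\perp$ in these two terms. By \eqref{perp}, they
contribute at most $Ck^{54}\delta^{1/2}/\tau$. The terms containing
$\rho$, and the one in which $\partial_z$ falls on $\zeta^2$, contribute
at most $Ck^{54}\delta$, by \eqref{L1} and \eqref{wbound}. In the
remaining term $\partial_z$ falls on $\cos\Theta$. Replacing $S$ by
$\sigma a$ there costs at most $Ck^{54}N\delta\,(N\delta)^{1/4}$, by
\eqref{wbound} and \eqref{close}. Since
$\sigma\,\partial_z\cos\Theta=|\Theta'\sin\Theta|$, what is left is
\[
J=\alpha\int_0^T\kappa^2e^{-\mu_1^2t}\,\frac1h\int_I
|\Theta'\sin\Theta|\,\zeta^2\,(w,\varphi)_r\,dz\,dt .
\]
We have thus shown that
\begin{align*}
J&\le Ck^{54}N\delta\Big(\frac1{\tau N\delta^{1/2}}+\frac1N
+(N\delta)^{1/4}\Big)\\
&\le Ck^{54}N\delta\,(k^{-95}+k^{-75})\le Ck^{-21}N\delta .
\end{align*}
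On the other hand, $\int_I|\Theta'\sin\Theta|\zeta^2dz\ge cN$ and
$(w,\varphi)_r\ge(w,\phi_1)_r-Ck^{-9}\|w\|_{L^2_r}$. By \eqref{signal},
\eqref{R} and \eqref{wbound},
\[
J\ge N\delta\big(c\tau^2-C\tau T^{3/2}-Ck^{-9}\big)
\ge N\delta\big(ck^{-8}-Ck^{-17/2}\big).
\]
These two bounds are incompatible when $k$ is large.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega=\{1<r<2\}$ and $0<\alpha\le\alpha_0$. The datum
$u_0=\alpha\sigma(z)\psi_1(r)e_\theta$ is bounded and belongs to
$\widetilde H^{0,s}$ for every $s<1/2$. It generates a continuum of
distinct global solutions of $(NS_h)$. Each of them belongs to
$L^2(\R_+;L^\infty(Q))$ and to $X^s_\infty$ for every $s<1/2$, and
satisfies the energy equality at all times.
\end{theorem}

\begin{proof}
Let $P(k)$ be the statement that $m(k^{-3},h_j)\ge\delta_jh_j$ for some
$j\le k$. Choose $k_\eps$ with $\eps/4<h_{k_\eps}\le\eps/2$. Since
$|\sigma_\eps|\le1/2$ on $(0,h_{k_\eps})$, $P(k_\eps)$ holds. Let
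$k_0\le k\le k_\eps$. If $P(k)$ holds with some $j<k$, then $P(k-1)$
holds because $m$ is nondecreasing in time. If $P(k)$ holds with $j=k$,
then $P(k-1)$ holds by Proposition \ref{cascade}. By descending
induction,
\begin{equation}\label{lower}
m(k^{-3},1)\ge\delta_kh_k\qquad(k_0\le k\le k_\eps).
\end{equation}

By \eqref{unif1} and the Aubin--Lions lemma, there is a sequence
$\eps\to0$ along which $u^\eps$ converges strongly in
$L^2((0,T)\times\tilde Q)$ for every $T$. The limit $u$ is a solution
with datum $u_0$, and it inherits the bounds \eqref{unif1}. In
\eqref{lower}, the term $\int_0^1(1-|\sigma_\eps|)dz$ tends to zero, and
$Y_-\le|u^\eps-u^*|$. Hence
\[
\|u-u^*\|_{L^1((0,k^{-3})\times Q)}\ge\delta_kh_k>0
\qquad\text{for all }k\ge k_0 .
\]
Thus $u$ differs from $u^*$ on every interval $(0,t)$.

For $t_*\ge0$, the field $u^*(t_*)$ has the same form as $u_0$, with
amplitude $\alpha e^{-\mu_1^2t_*}\le\alpha_0$. We may therefore follow
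$u^*$ up to time $t_*$, and then switch to the solution just constructed
for that amplitude. The resulting solution leaves $u^*$ exactly at time
$t_*$, so different values of $t_*$ give different solutions. The
energy equality follows from Lemma \ref{equality}.
\end{proof}

\begin{remark}
By Proposition \ref{unique} and Theorem \ref{main}, uniqueness in
$X^s_T$ holds for all smooth bounded $\Omega$ if and only if $s\ge1/2$.
Below this threshold it is not restored by smallness of the datum, by
the energy equality, or by the Prodi--Serrin condition
$u\in L^2_tL^\infty_x$.
\end{remark}

\begin{remark}
Two questions are left open. The counterexample uses the rotational
symmetry of $\Omega$ and the absence of an axis, so we do not prove
non-uniqueness for each cross-section, and in particular not for the
disc. Nor do we decide whether every datum in $\widetilde H^{0,1/2}$
with $[u_0]=\infty$ generates a solution.
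\end{remark}

\end{document}
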